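# THE NUMBER OF PARAMETERS OF HOMOGENEOUS HYPERSURFACES

Claude

*Autonomous unpublished manuscript*

**Abstract:** We show that the non-degenerate homogeneous hypersurfaces in complex affine or projective $(n+1)$-space depend on $\frac{\sqrt2-1}{12}n^3+O(n^{17/6})$ parameters. We also find the corresponding asymptotic formulae for real hypersurfaces of given signature and for holomorphically homogeneous real hypersurfaces in $\mathbb C^{n+1}$.

## 1. Statement of results

| | Ambient space | Symmetries | Index $p$ | Number of parameters | Error |
|---|---|---|---|---|---|
| **#1** | $\mathbb C^{n+1}$ | affine | | $\frac{\sqrt2-1}{12}n^3$ | $O(n^{17/6})$ |
| **#2** | $\mathbb R^{n+1}$ | affine | $p\ge(1-\frac1{\sqrt2})n$ | $\frac{\sqrt2-1}{12}n^3$ | $O(n^{17/6})$ |
| **#3** | $\mathbb R^{n+1}$ | affine | $p\le(1-\frac1{\sqrt2})n$ | $\frac14pn^2-\frac12p^2n+\frac16p^3$ | $O(n^{17/6})$ |
| **#4** | $\mathbb C^{n+1}$ | holomorphic | arbitrary | $\frac14p^4$ | $O(n^{18/5})$ |

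The table gives the size of the classification of non-degenerate, locally homogeneous hypersurfaces. Line #1 concerns complex hypersurfaces and complex parameters. The other lines concern real hypersurfaces whose second fundamental form, or Levi form in #4, has signature $(n-p,p)$ with $p\le n/2$.

The *number of parameters* is the dimension of the set of jets, of sufficiently high order, of all such hypersurfaces. Details are in §2 and §5. Passing to equivalence classes changes this number by only $O(n^2)$. All implied constants are absolute.

**Theorem 1.** *Non-degenerate affinely homogeneous hypersurfaces depend on the number of parameters shown in lines #1–#3. The same formulae hold for equiaffinely homogeneous and for projectively homogeneous hypersurfaces.*

The formulae are attained by the quartics
$$w=x\cdot y+\tfrac12\langle z+Q(x,t),\,z+Q(x,t)\rangle+\tfrac12\langle t,t\rangle+G(x,t).\tag{1}$$
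Here $x,y,z,t$ have $m,m,k,l$ components and the brackets are non-degenerate symmetric forms. The map $Q$ is any vector-valued quadratic form with $Q(0,t)=0$, and $G$ is any cubic form vanishing to second order on $\{x=0\}$. When $m\ge2$, all these hypersurfaces have isotropy.

The main task is to show that no family is substantially larger. We shall deduce this from a statement about arbitrary families. Call a set *definable* if it is constructible (over $\mathbb C$) or semi-algebraic (over $\mathbb R$). In the complex case put $p=\lfloor n/2\rfloor$.

**Theorem 2.** *Every definable family $\mathcal F$ of non-degenerate projectively homogeneous hypersurfaces, normalised as in (3) below, contains an analytic subfamily of dimension at least $\dim\mathcal F-O(n^{17/6})$ with the following properties.*

* *Distinct members have distinct cubic terms.*
* *There are independent linear functions $x_1,\dots,x_m,z_1,\dots,z_k,t_1,\dots,t_l$, with $m\le p$ and $2m+k+l\le n$, such that the cubic terms of any two members differ by a combination of monomials of the types*
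$$xxx,\qquad xxz,\qquad xxt,\qquad xzt.\tag{2}$$

These are precisely the cubic monomials occurring in (1). The method also applies in CR geometry.

**Theorem 3.** *Levi non-degenerate, holomorphically homogeneous real hypersurfaces depend on the number of parameters shown in line #4.*

Taking all signatures together gives $n^4/64+O(n^{18/5})$ parameters. Tubes over affinely homogeneous hypersurfaces, which are prominent in low dimensions, account for only $O(n^3)$ of them. For very small index, namely $p=O(n^{5/6})$ in #3 and $p=O(n^{9/10})$ in #4, the error absorbs the main term and our theorems give only an upper bound.

In §2 we show that the cubic terms carry nearly all the parameters, and we find operator identities which force the normal form (2). In §3 we establish these identities for the variations within a large subfamily of any family. The quartics (1) are treated in §4 and the holomorphic case in §5.

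Explicit lists are known in low dimensions. See [5, 8] for surfaces, Eastwood and Ezhov [9, 10] for hypersurfaces in four-space which have isotropy or are equiaffinely homogeneous, and [6, 7, 15] for real hypersurfaces in $\mathbb C^3$. Our starting point is the criterion for homogeneity in [8, 9]. In arbitrary dimension there are classifications under the assumption of a large symmetry group [11]. There are also constructions from nilpotent algebras [12], which include the cubics $w=x\cdot y+G(x)$, with about $n^3/48$ parameters. We know of no earlier asymptotic count. The question is modelled on the enumeration of $p$-groups by Higman [14] and Sims [18], and on Neretin's analogue for algebras [17]. The idea of first fixing the behaviour of a few elements, at negligible cost, comes from Sims.

## 2. Normal forms

Let $\mathbb K$ be $\mathbb R$ or $\mathbb C$, and let $n\ge2$. Fix a non-degenerate symmetric form on $T=\mathbb K^n$ whose maximal null subspaces have dimension $p$. For $X\in\operatorname{End}T$ write $X^*$ for the adjoint and put
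$$S(X)=X+X^*.$$
In suitable affine coordinates a non-degenerate hypersurface is a graph
$$w=F(\xi)=\tfrac12\langle\xi,\xi\rangle+\tfrac16c(\xi,\xi,\xi)+O(4),\qquad \xi\in T.\tag{3}$$
Define self-adjoint operators $C_u$ by $\langle C_uv,v'\rangle=c(u,v,v')$.

Projective vector fields are represented by matrices
$$X=\begin{bmatrix}\epsilon&*&*\\ a&L&*\\ \alpha&\lambda&\mu\end{bmatrix}\in\mathfrak{gl}(n+2),$$
whose blocks we denote by $a(X)$, $L(X)$, and so on. Affine fields are represented by matrices with zero first row. If $X$ sends the column $(1,\xi,F)$ to $(X_0,X_T,X_w)$, then it is tangent to (3) exactly when
$$\Phi_F(X):=dF(X_T-X_0\xi)-(X_w-X_0F)$$
vanishes. The terms of degree at most two in this equation read
$$\alpha=0,\qquad\lambda=\langle a,\cdot\rangle,\qquad C_a+S(L)=(\epsilon+\mu)\mathrm{Id}.\tag{4}$$
Homogeneity means that there is a linear map $u\mapsto P_u$ from $T$ into the Lie algebra $\ker\Phi_F$ with $a(P_u)=u$.

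Let $\mathcal P$ be the algebraic set of linear maps $P:T\to\mathfrak{gl}(n+2)$ such that $a(P_u)=u$, $\lambda(P_u)=\langle u,\cdot\rangle$, and $\alpha$ vanishes on the Lie algebra $\mathfrak g(P)$ generated by the $P_u$. The local orbit of $\mathfrak g(P)$ through the origin is a homogeneous graph $w=F_P$ of the form (3). Every homogeneous graph (3) arises in this way.

The equations $\Phi_F(P_u)=0$ determine the Taylor coefficients of $F_P$ recursively, as polynomials in $P$. By Hilbert's basis theorem, equality of finitely many coefficients of $F_P$ and $F_{P'}$ implies $F_P=F_{P'}$. Homogeneous hypersurfaces therefore form a definable subset of a finite jet space, and the number of parameters is its dimension. The affine and equiaffine cases are obtained by imposing linear conditions on $P$.

We shall use freely that definable sets are finite unions of analytic manifolds, are preserved by projection, and obey the usual inequalities for dimensions of fibres.

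**Lemma 1.** *For definable $\mathcal Q\subseteq\mathcal P$, the dimension of $\{F_P:P\in\mathcal Q\}$ exceeds that of the set $c(\mathcal Q)$ of cubic terms by at most $(n+2)^{8/3}$.*

**Proof.** We may suppose that $\mathcal Q$ is a manifold and compare the ranks of the two maps at a point $P$. Let $V_j$ be the space of degree $j$ parts of those series in the image of $\Phi_F$ which have no terms of lower degree. Then $\sum_j\dim V_j\le(n+2)^2$. Define $U_j$ similarly from the space of variations $\varphi=\delta F$ arising from tangent vectors $\delta P$. We must bound $\sum_{j\ge4}\dim U_j$.

If $\varphi$ begins in degree $j$, differentiating $\Phi_F(P_u)=0$ gives
$$\partial_u\varphi=-\Phi_F(\delta P_u)+O(j).$$
Thus $\partial_uU_j\subseteq V_{j-1}$ for all $u$.

Fix a monomial order and write monomials as non-decreasing lists of indices. Deleting any entry from a leading monomial of $U_j$ gives a leading monomial of $V_{j-1}$. The Loomis–Whitney inequality [16] says that a subset of $\mathbb Z^j$, whose projections to the coordinate hyperplanes each have at most $h$ elements, has at most $h^{j/(j-1)}$ elements. Hence $\dim U_j\le(\dim V_{j-1})^{4/3}$ for $j\ge4$. Summing over $j$ completes the proof. $\square$

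**Lemma 2.** *Let $\mathfrak a\subseteq\operatorname{End}T$ be a subspace such that*
$$XY=X^*Y^*\quad\text{and}\quad XY\,S(Z)=0\qquad\text{for all }X,Y,Z\in\mathfrak a.\tag{5}$$
*Then there are linear functions as in Theorem 2 such that every cubic with all $C_u\in S(\mathfrak a)$ is a combination of the monomials (2).*

**Proof.** Let $\Sigma$ be the span of the images of the $S(Z)$. Let $N_+$ and $N_-$ be the subspaces of $\Sigma$ annihilated by $\mathfrak a$ and by $\mathfrak a^*$ respectively. Then
$$N_+^\perp=\Sigma^\perp+\mathfrak a^*T,\qquad N_-^\perp=\Sigma^\perp+\mathfrak aT.$$
Each $S(Z)$ kills $\Sigma^\perp$, and (5) gives
$$X\,S(Z)\,Y^*=XZ\,S(Y)=0,\qquad X^*S(Z)\,Y=X^*Z^*S(Y)=XZ\,S(Y)=0.$$
Identify $T$ with $T^*$. The quadratic form $\langle S(Z)\xi,\xi\rangle$ is then a polynomial in the linear functions belonging to $\Sigma$, and it vanishes on both $N_+^\perp$ and $N_-^\perp$.

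Choose a basis $x$ of $N_+\cap N_-$. Extend it by $z$ to a basis of $N_+$ and by $t$ to a basis of $N_-$. Extend $x,z,t$ by $z'$ to a basis of $\Sigma$. A cubic whose first derivatives are quadratic forms of the above kind is a polynomial in $x,z,t,z'$. Each of its monomials has at least two factors from $x,z$ and at least two from $x,t$. After counting $z'$ among the $z$, only the monomials (2) remain.

Finally, $N_+\cap N_-$ is killed by every $S(Z)$, so it is orthogonal to $\Sigma$. Its dimension $m$ therefore satisfies $m\le p$ and $m+k+l=\dim\Sigma\le n-m$. $\square$

## 3. Proof of Theorem 2

We shall repeatedly use the description of the tangent space to a determinantal variety, in the manner of Flanders [13]:

**(R)** *If $A(\tau)$ is a differentiable curve of linear maps with $\operatorname{rank}A(\tau)\le\operatorname{rank}A(0)$, then $A'(0)$ maps $\ker A(0)$ into $\operatorname{im}A(0)$.*

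We begin with three consequences.

**Lemma 3.** *Let $\mathfrak b\subseteq\operatorname{Hom}(E,E')$ be a subspace and let $d\ge1$. There are $u_1,\dots,u_d\in E$ and a subspace $\Gamma\subseteq E'$ such that*

1. *every $X\in\mathfrak b$ which kills $u_1,\dots,u_d$ has image in $\Gamma$;*
2. *for every $\gamma\in\Gamma$ and $i\le d$, some $X\in\mathfrak b$ kills $u_1,\dots,u_{i-1}$ and sends $u_i$ to $\gamma$.*

**Proof.** Let $\mathfrak b_i$ be the subspace killing $u_1,\dots,u_i$, with $\mathfrak b_0=\mathfrak b$. Choose $u_i$ successively to maximise the dimension of $\Gamma_i=\mathfrak b_{i-1}u_i$. Applying (R) to evaluation at $u_i+\tau v$ shows that $\mathfrak b_iE\subseteq\Gamma_i$. In particular $\Gamma_{i+1}\subseteq\Gamma_i$. Take $\Gamma=\Gamma_d$. $\square$

The next lemma and its proof are due to Cohen and Moshkovitz [4].

**Lemma 4.** *Suppose that the zero set of a complex bilinear map $\psi$ on $A\times B$ has codimension at most $\rho$. Then there are subspaces $A',B'$ of codimension at most $\rho$ such that $\psi(A',B')$ spans at most $\rho$ dimensions.*

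**Proof.** For some $r$, the set of $a\in A$ with $\operatorname{rank}\psi(a,\cdot)=r$ has a component of codimension at most $\rho-r$. Let $A'$ be its tangent space at a smooth point $a$, and put $B'=\ker\psi(a,\cdot)$. By (R), $\psi(A',B')\subseteq\psi(a,B)$. $\square$

**Lemma 5.** *Let $\beta:\mathfrak g\times\mathfrak g\to T$ be bilinear, with $\mathfrak g$ finite-dimensional, and let $R>\sqrt n$ be an integer. There are a subspace $\mathfrak z\subseteq\mathfrak g$ of codimension at most $8n/R$ and elements $X_1,\dots,X_{4R}\in\mathfrak g$ such that $\beta(\mathfrak z,\mathfrak z)$ lies in the span of the $\beta(X_i,X_j)$.*

**Proof.** First work over $\mathbb C$. Choose subspaces $\mathfrak z_1,\mathfrak z_2$ to minimise
$$\dim U+\tfrac R4(\operatorname{codim}\mathfrak z_1+\operatorname{codim}\mathfrak z_2),\qquad U=\operatorname{span}\beta(\mathfrak z_1,\mathfrak z_2).$$
Comparison with $\mathfrak z_1=\mathfrak z_2=\mathfrak g$ shows that the codimensions add up to at most $4n/R$. We claim that $U$ is spanned by the $\beta(X_i,Y_j)$ for some $X\in\mathfrak z_1^R$ and $Y\in\mathfrak z_2^R$.

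Otherwise every $(X,Y)$ satisfies the equations $\lambda\beta(X_i,Y_j)=0$ for some non-zero $\lambda\in U^*$. Fix $\lambda$, and let $\rho\ge1$ be the rank of $\lambda\beta$ on $\mathfrak z_1\times\mathfrak z_2$. The solutions for which $X$ has rank $e\le\min(R,\rho)$ modulo the left kernel have codimension
$$(R-e)(\rho-e)+eR=R\rho-e\rho+e^2.$$
If $\rho\ge2R$, this is at least $R^2>\dim U^*$. If $\rho<2R$, it is at least $R\rho-\rho^2/4>R\rho/2$. Hence, for some $\rho<2R$, the $\lambda$ of rank $\rho$ form a set of dimension greater than $R\rho/2$.

Take a smooth point $\lambda$ of a largest component, and replace $\mathfrak z_1,\mathfrak z_2$ by the left and right kernels of $\lambda\beta$. By (R), the tangent space at $\lambda$ annihilates the new $U$. So $\dim U$ falls by more than $R\rho/2$, whereas the other term rises by exactly $R\rho/2$. This contradicts minimality and proves the claim.

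Now take $\mathfrak z=\mathfrak z_1\cap\mathfrak z_2$. Over $\mathbb R$, apply the argument to the complexification. Then take the real points of $\mathfrak z$ and the real and imaginary parts of the $X_i$ and $Y_j$. $\square$

The following result converts approximate commutation into the exact identities (5). Put
$$\Psi(X,Y,Z)=\bigl(S([X,Y]),\ S([[X,Y],Z])\bigr).$$

**Theorem 4.** *Let $\mathbb K=\mathbb C$ and let $\mathfrak b\subseteq\operatorname{End}T$ be a subspace. If the zero set of $\Psi$ has codimension $O(n^{4/3})$ in $\mathfrak b^3$, then (5) holds on a subspace $\mathfrak a\subseteq\mathfrak b$ of codimension $O(n^{11/6})$.*

**Proof.** The zero set is a closed cone, so each of its components contains the origin. Consequently its codimension does not increase on restriction to a linear subspace of $\mathfrak b^3$.

*The first identity.* By Lemma 4 we may discard $O(n^{4/3})$ dimensions of $\mathfrak b$ and suppose that the $S([X,Y])$ span $O(n^{4/3})$ dimensions. Set $\tilde Xu=(Xu,X^*u)$, and define a form on $T\oplus T$ by $\omega((a,a'),(b,b'))=\langle a',b\rangle-\langle a,b'\rangle$. Then
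$$\omega(\tilde Xu,\tilde Yv)=\langle u,(XY-X^*Y^*)v\rangle,$$
$$\langle u,S([X,Y])v\rangle=\omega(\tilde Xu,\tilde Yv)+\omega(\tilde Xv,\tilde Yu).$$
Apply Lemma 3 to the maps $\tilde X$, and suppose that $\omega(\gamma,\gamma')\ne0$ for some $\gamma,\gamma'\in\Gamma$. Choose $X_i$ for $\gamma$ and $Y_j$ for $\gamma'$ as in part 2 of that lemma. For $i<j$ and $a<b$, the number $\langle u_a,S([X_i,Y_j])u_b\rangle$ vanishes unless $a\ge i$ and $b\ge j$. It equals $\omega(\gamma,\gamma')$ when $(a,b)=(i,j)$. We thus obtain $\binom d2$ independent operators $S([X_i,Y_j])$.

This is impossible if $d$ is a sufficiently large multiple of $n^{2/3}$. For such $d$, therefore, $\omega$ vanishes on $\Gamma$. By part 1 of the lemma, $XY=X^*Y^*$ holds on a subspace of codimension at most $2nd=O(n^{5/3})$. Replace $\mathfrak b$ by this subspace.

*Commutators.* Now $K=[X,Y]$ is skew, so $S([K,Z])=[K,S(Z)]$. Apply Lemma 3 to $S(\mathfrak b)$ with $d=\lceil n^{2/3}\rceil$, obtaining vectors $v_i$ and a subspace $\Sigma$. Let
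$$\mathfrak b'=\{X\in\mathfrak b:Xv_i=X^*v_i=0\text{ for all }i\}.$$
It has codimension $O(n^{5/3})$, and $S(\mathfrak b')T\subseteq\Sigma$. If $X,Y\in\mathfrak b'$ and $Z\in\mathfrak b$, then $[K,S(Z)]v_i=K\,S(Z)v_i$. By part 2 of Lemma 3, the map $Z\mapsto[K,S(Z)]$ has rank at least $d\dim K\Sigma$ on $\mathfrak b$.

The hypothesis, restricted to $\mathfrak b'\times\mathfrak b'\times\mathfrak b$, shows that this rank is $O(n^{4/3})$ for a set of pairs $(X,Y)$ of codimension $O(n^{4/3})$. So $K|_\Sigma$ has rank $O(n^{2/3})$ on a closed cone of that codimension in $\mathfrak b'\times\mathfrak b'$. Maps $\Sigma\to T$ of such rank form a variety of dimension $O(n^{5/3})$. Applying the theorem on fibre dimensions at the vertex of the cone, we find that the equation $[X,Y]|_\Sigma=0$ has codimension $O(n^{5/3})$. By Lemma 4 we may discard $O(n^{5/3})$ dimensions of $\mathfrak b'$ and suppose that the $[X,Y]|_\Sigma$ span $O(n^{5/3})$ dimensions.

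*The second identity.* Let $d$ now be a sufficiently large multiple of $n^{5/6}$. Apply Lemma 3 to the maps $Y|_\Sigma$ with $Y\in\mathfrak b'$, obtaining $w_1,\dots,w_d\in\Sigma$ and $\Gamma_1$. Apply it again to the maps $X^*$, where $X\in\mathfrak b'$ kills all the $w_j$, obtaining $u_1,\dots,u_d$ and $\Gamma_2$. For such $X$ and $Y$,
$$\langle u_a,[X,Y]w_b\rangle=\langle X^*u_a,Yw_b\rangle.$$
If $\Gamma_1$ and $\Gamma_2$ were not orthogonal, the same triangular argument would give $d^2$ independent maps $[X_i,Y_j]|_\Sigma$, which is too many. Let $\mathfrak a$ consist of the $X\in\mathfrak b'$ with $Xw_j=X^*u_j=0$ for all $j$. For $X,Y,Z\in\mathfrak a$ we have $Y\,S(Z)T\subseteq\Gamma_1$ and $X^*T\subseteq\Gamma_2$. Hence $XY\,S(Z)=0$. The total codimension is $O(n^{11/6})$. $\square$

We can now prove Theorem 2. Let $\mathcal Q\subseteq\mathcal P$ be the preimage of $\mathcal F$, and write $L_u=L(P_u)$. By Lemma 1,
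$$\dim c(\mathcal Q)\ge\dim\mathcal F-O(n^{8/3}).$$

**Step 1: fixing the brackets.** Put $R=\lceil n^{5/6}\rceil$ and $r=\lfloor8n/R\rfloor$. Given $P\in\mathcal Q$, apply Lemma 5 to $\beta(X,Y)=a([X,Y])$ on $\mathfrak g(P)$. Write $\mathfrak z$ as the kernel of a linear map $\pi:\mathfrak g(P)\to\mathbb K^r$, and set
$$\eta(u)=\pi(P_u),\qquad\theta(u,v)=\pi([P_u,P_v]),\qquad E=\operatorname{span}\{\mathrm{Id},\,S(L([X_i,X_j]))\}.$$
By (4), for $X\in\mathfrak g(P)$ the class of $S(L(X))$ modulo scalars is a linear function of $a(X)$. Therefore $\dim E\le n+1$, and $S(L(X))\in E$ for all $X\in[\mathfrak z,\mathfrak z]$.

The matrix $L([X,Y])$ differs from $[L(X),L(Y)]$ by a matrix of rank at most four. Putting $\mathcal E=E+\{\text{matrices of rank}\le24\}$, we conclude that
$$\Psi(L_u,L_v,L_{v'})\in\mathcal E\times\mathcal E\qquad\text{whenever }u,v,v'\in\ker\eta\text{ and }\theta(u,v)=0.\tag{6}$$
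The complex Zariski closure of $\mathcal E$ has dimension $O(n)$.

The data $(X_1,\dots,X_{4R},\eta,\theta)$ lie in a space of dimension $O(n^{17/6})$. Condition (6), together with $\dim E\le n+1$, is a definable relation between these data and $P$. Every $P\in\mathcal Q$ is related to some data. We may therefore fix the data so that the set $\mathcal Q'$ of related $P\in\mathcal Q$ satisfies
$$\dim c(\mathcal Q')\ge\dim\mathcal F-O(n^{17/6}).$$
Choose a connected analytic manifold $\mathcal M_0\subseteq\mathcal Q'$, of dimension $\dim c(\mathcal Q')$, on which $c$ is an embedding.

**Step 2: passing to a linear space.** Put $T_1=\ker\eta$ and $s=\lceil n^{2/3}\rceil$. For $j=1,\dots,3s+1$ proceed as follows. Choose $u_j\in T_j$ and a point of $\mathcal M_{j-1}$ so that the differential of $P\mapsto L_{u_j}$ there has the greatest possible rank. Let $\mathfrak b_j\subseteq\operatorname{End}T$ be its image. Let $\mathcal M_j$ be a small connected piece of the fibre through the chosen point, and put
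$$T_{j+1}=\{v\in T_j:\theta(u_j,v)=0\}.$$

By the constant rank theorem, at every point of $\mathcal M_j$ this differential has image $\mathfrak b_j$, and its kernel is the tangent space to $\mathcal M_j$. Applying (R) to $u_j+\tau v$, we see that $dL_v$ maps this tangent space into $\mathfrak b_j$ for every $v\in T_j$. Thus $\mathfrak b_{j+1}\subseteq\mathfrak b_j$, and
$$L_v(\mathcal M_j)\text{ lies in a coset of }\mathfrak b_j\qquad\text{for each }v\in T_j.\tag{7}$$

Since $\dim\mathfrak b_1\le n^2$, there is a $j$ with $\dim\mathfrak b_j-\dim\mathfrak b_{j+3}\le n^{4/3}$. Fix it and put $\mathfrak b=\mathfrak b_j$. The map $(L_{u_{j+1}},L_{u_{j+2}},L_{u_{j+3}})$ sends $\mathcal M_j$ into a coset $A$ of $\mathfrak b^3$. Its rank at points of $\mathcal M_{j+3}$ is
$$\dim\mathfrak b_{j+1}+\dim\mathfrak b_{j+2}+\dim\mathfrak b_{j+3}\ \ge\ \dim A-3n^{4/3}.$$

Complexify if $\mathbb K=\mathbb R$. The Zariski closure of the image has codimension at most $3n^{4/3}$ in $A$. By (6), $\Psi$ maps it into a set of dimension $O(n)$. Some fibre of $\Psi|_A$ therefore has codimension $O(n^{4/3})$. The asymptotic cone of this fibre has the same dimension as the fibre and lies in $\mathfrak b^3$. Moreover, $\Psi$ vanishes on this cone, because the components of $\Psi$ are homogeneous.

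Theorem 4 now provides $\mathfrak a\subseteq\mathfrak b$ of codimension $O(n^{11/6})$ satisfying (5). In the real case we take its real points, which at most doubles the codimension.

**Step 3: returning to the cubic terms.** We have $\dim\mathcal M_j\ge\dim\mathcal M_0-jn^2$ with $jn^2=O(n^{8/3})$, and $\operatorname{codim}T_j\le rj=O(n^{5/6})$. By (4) and (7), for each $v\in T_j$ the operator $C_v$ stays in a single coset of $S(\mathfrak b)+\mathbb K\,\mathrm{Id}$ on $\mathcal M_j$. Hence the map
$$P\longmapsto\bigl(v\mapsto C_v\bmod S(\mathfrak a)\bigr)$$
sends $\mathcal M_j$ into an affine space of dimension at most
$$n(\dim\mathfrak b/\mathfrak a+1)+n^2\operatorname{codim}T_j=O(n^{17/6}).$$
Near a point of greatest rank, its fibre is a manifold of dimension at least $\dim\mathcal F-O(n^{17/6})$. The map $c$ is injective there, and Lemma 2 applies to the difference of any two of its values. This proves Theorem 2. $\square$

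## 4. Proof of Theorem 1

The number of monomials (2) is
$$\binom{m+2}3+\binom{m+1}2(k+l)+mkl.$$
For given $m$, it is greatest when $k+l=n-2m$ and $|k-l|\le1$. It then equals $f(m)+O(n^2)$, where
$$f(m)=\tfrac14mn^2-\tfrac12m^2n+\tfrac16m^3.$$
Since $f'(m)=\frac12(n-m)^2-\frac14n^2$, the function $f$ increases up to $m=(1-1/\sqrt2)n$ and then decreases as far as $m=n/2$. Its maximum on $[0,n/2]$ is $\frac{\sqrt2-1}{12}n^3$. Apply Theorem 2 to the family of all projectively homogeneous hypersurfaces and maximise over $m\le p$. This gives the upper bounds in #1–#3.

For the lower bounds, consider (1). Whenever $m\le p$ and $2m+k+l=n$, its quadratic terms can be given the prescribed signature. Its cubic terms are $\langle z,Q\rangle+G$, an arbitrary combination of the monomials (2). It remains to prove that (1) is equiaffinely homogeneous.

Two kinds of change in the right hand side of (1) can be removed by affine substitutions. An affine function can be absorbed in $w$. A term $x\cdot h(x,t)$, with $h$ linear, can be removed by $y\mapsto y-h(x,t)$. We check that translations produce nothing else.

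* Translating $y$ adds a linear function.
* Translating $z$ by $b$ adds an affine function and the term $\langle b,Q\rangle$. The latter has the form $x\cdot h$ because $Q(0,t)=0$.
* Translating $(x,t)$ adds an affine function $A(x,t)$ to $Q$, which is cancelled by $z\mapsto z-A(x,t)$. The remaining change is an affine function plus a directional derivative of $G$. This derivative vanishes on $\{x=0\}$, so it has the form $x\cdot h$.

The resulting symmetries act transitively on the graph. They are unipotent and triangular with respect to the order $(x,t),z,y,w$, so they preserve volume. Equiaffine homogeneity implies affine and projective homogeneity, and Theorem 1 follows in all three geometries. $\square$

The isotropy of (1) contains $y\mapsto y+\Omega x$ for every skew matrix $\Omega$. So hypersurfaces with isotropy, the class considered in [9], already attain the formulae of the table. For $n=3$, the family (1) includes the first and third entries of the list in [9], as well as members of the fourth.

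## 5. The holomorphic case

We recall the facts we need from [3]; see also [2, §4.2.4]. A Levi non-degenerate real hypersurface carries a canonical bundle of frames, with a Cartan connection $\varpi$ taking values in
$$\mathfrak s=\mathfrak{su}(n-p+1,p+1)=\mathfrak s_{-2}\oplus\dots\oplus\mathfrak s_2 .$$
Here $\mathfrak s_{-1}=T=\mathbb C^n$ and $\mathfrak s_0=\mathbb R\oplus\mathfrak u(n-p,p)$. The structure group has Lie algebra $\mathfrak p=\mathfrak s_{\ge0}$. In this section $T$ is regarded as a real vector space, and $\langle\ ,\ \rangle$ is the real part of the Levi form.

Symmetries lift to the bundle and preserve $\varpi$. The curvature $\kappa$ is an equivariant function with values in $\Lambda^2(\mathfrak s/\mathfrak p)^*\otimes\mathfrak p$. Its component of lowest degree is the Chern–Moser tensor $W:\Lambda^2T\to\mathfrak u(n-p,p)$. The four-linear form $\langle W(u,v)u',v'\rangle$ has the symmetries of a Kähler curvature tensor. Up to a constant factor, it is the term of bidegree $(2,2)$ at the origin in the Chern–Moser normal form. The remaining components of $\kappa$ are $O(n^3)$ in number.

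An analytic hypersurface is determined locally by the values, at one frame, of $\kappa$ and its iterated derivatives along the fields $\varpi^{-1}(X)$. Take these values up to order $N$, over all frames of all homogeneous hypersurfaces, and form their Zariski closure. The number of parameters is the supremum over $N$ of its dimension.

**Proof of Theorem 3.** For the lower bound consider
$$\operatorname{Im}w=2\operatorname{Re}(\bar x\cdot y)+|z|^2+H(x,\bar x),\qquad x,y\in\mathbb C^p,\quad z\in\mathbb C^{n-2p},$$
where $H$ is any real polynomial of bidegree $(2,2)$. These generalise the Winkelmann hypersurface. Quartics on a null subspace are used similarly in [1].

Translations in $y$ and $z$ add pluriharmonic terms, which can be absorbed in $w$. A translation in $x$ changes $H$ by $2\operatorname{Re}(\bar x\cdot h(x)+h_0(x))$, with $h$ and $h_0$ holomorphic polynomials. After the substitution $y\mapsto y-h(x)$, only pluriharmonic terms remain. So the hypersurface is homogeneous. Its equation is in normal form, so $W$ is a fixed non-zero multiple of $H$. This gives $\binom{p+1}2^2=\frac14p^4+O(n^3)$ parameters.

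*Reduction to the Chern–Moser tensor.* Fix a frame of a homogeneous hypersurface. Let $\mathfrak k\subseteq\mathfrak s$ consist of the values of $\varpi$ there on infinitesimal symmetries. The structure equation gives $\kappa(X,Y)-[X,Y]\in\mathfrak k$ for $X,Y\in\mathfrak k$. By homogeneity, there is a linear map $P:\mathfrak s_{<0}\to\mathfrak k$ with $P_u-u\in\mathfrak p$. It has $O(n^3)$ entries.

The curvature and each of its iterated derivatives are equivariant and are constant along symmetries. At our frame, their derivatives in the direction $u$ are therefore given by the action of $P_u-u$. Hence all the iterated derivatives are polynomials in $(P,\kappa)$.

For $u,v\in T$, let $e$ be the component of $[P_u,P_v]$ in $\mathfrak s_{<0}$. Then $\kappa(u,v)-[P_u,P_v]+P_e$ lies in $\mathfrak k\cap\mathfrak p$, so it annihilates $\kappa$. In lowest degree this says
$$\bigl(W(\sigma)+A(\sigma)\bigr)\cdot W=0\qquad\text{for all }\sigma\in\Lambda^2T,\tag{8}$$
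where $A:\Lambda^2T\to\mathfrak s_0$ depends only on $P$. It thus suffices to fix $A$ and prove that any connected analytic manifold $\mathcal M_0$ of Kähler curvature tensors satisfying (8) has dimension at most $\binom{p+1}2^2+O(n^{18/5})$.

*Passing to a linear space.* Construct $\sigma_j$, $\mathfrak b_j$ and $\mathcal M_j$ for $j\le s=\lceil n^{8/5}\rceil$ as in Step 2 of §3, using the maps $W\mapsto W(\sigma)$ with $\sigma$ ranging over all of $\Lambda^2T$. Let $\mathcal S_j$ be the span of the differences of points of $\mathcal M_j$. When choosing the point of $\mathcal M_{j-1}$, require also that $K=W(\sigma_j)+A(\sigma_j)$ act on $\mathcal S_{j-1}$ with the greatest possible rank. This is possible because both conditions on the point are open and dense.

As before, every element of $\mathcal S_j$ takes values in $\mathfrak b_j$. The operator $K$ is constant on $\mathcal M_j$, so it kills $\mathcal S_j$ by (8). By (R),
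$$\mathfrak b_j\cdot\mathcal S_j\subseteq K\cdot\mathcal S_{j-1},$$
and the right hand side has dimension at most $\dim\mathcal S_{j-1}-\dim\mathcal S_j$. For some $j$ this difference is $O(n^4/s)=O(n^{12/5})$. Fix such a $j$ and write $\mathfrak b=\mathfrak b_j$ and $\mathcal S=\mathcal S_j$. Note that $\dim\mathcal S\ge\dim\mathcal M_0-O(n^{18/5})$.

*Finding a null subspace.* Let $d$ be a sufficiently large multiple of $n^{3/5}$. Regard a multilinear form as a linear map of its first argument, and apply Lemma 3 four times:

* to $\mathcal S$, obtaining vectors $u_i$ and a space $\Gamma_3$ of trilinear forms;
* to $\Gamma_3$, obtaining vectors $u'_i$ and a space $\Gamma_2$ of bilinear forms;
* to $\Gamma_2$, obtaining vectors $u''_i$ and a space $\Gamma_1\subseteq T^*$;
* to the elements of $\mathfrak b$ which kill these $3d$ vectors, obtaining vectors $v_i$ and a space $\Gamma\subseteq T$.

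Suppose that $\gamma_1(\gamma)\ne0$ for some $\gamma_1\in\Gamma_1$ and $\gamma\in\Gamma$. Use part 2 of Lemma 3 three times, starting from $\gamma_1$, and once for $\gamma$. This gives $V_{ijk}\in\mathcal S$ and $K_l\in\mathfrak b$ such that
$$(K_l\cdot V_{ijk})(u_a,u'_b,u''_c,v_e)=-V_{ijk}(u_a,u'_b,u''_c,K_lv_e)$$
vanishes when $(a,b,c,e)$ precedes $(i,j,k,l)$ lexicographically, and equals $-\gamma_1(\gamma)$ when the two agree. We obtain $d^4$ independent elements of $\mathfrak b\cdot\mathcal S$, which is too many. Hence $\Gamma_1$ annihilates $\Gamma$.

Let $\mathcal S'$ consist of the $V\in\mathcal S$ which vanish whenever any argument is one of the $4d$ chosen vectors. Its codimension is $O(dn^3)=O(n^{18/5})$. For $V\in\mathcal S'$, part 1 of Lemma 3 shows that every vector $V(u,u')u''$ lies in $\Gamma$, and that the corresponding covector lies in $\Gamma_1$. The span $\Sigma$ of all these vectors is therefore null. It is a complex subspace, because each $V(u,u')$ is complex linear. So $\dim_{\mathbb C}\Sigma\le p$.

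Every $V\in\mathcal S'$ descends to a Kähler curvature tensor on $T/\Sigma^\perp$. Such tensors correspond to Hermitian forms on the complex symmetric square of this quotient. Thus $\dim\mathcal S'\le\binom{p+1}2^2$, as required. $\square$
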